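# The Finslerian Palatini connection without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javaloyes, Sánchez and Villaseñor proved that an analytic proper indefinite pseudo-Finsler metric has at most one analytic proper symmetric Palatini connection. We treat the smooth case. For every Lorentz–Finsler metric, uniqueness holds near the light cone, and for a generic one it holds everywhere. Under an explicit pointwise condition we also prove existence, with uniqueness among all bounded solutions. Finally, unconditional smooth uniqueness is false in every signature, even for the full vacuum system.

## 1. Introduction

### Setting

We follow [JSV], and assume throughout that $n=\dim M\ge3$. Let $A\subset TM\setminus0$ be open and conic, with nonempty connected fibers $A_p$. A *proper pseudo-Finsler metric* is a positive 2-homogeneous function $L$ on $A$ which extends smoothly to $\overline A\subset TM\setminus 0$, vanishes on $\partial A$, and has $g_{ij}=\frac12\partial_i\partial_jL$ nondegenerate on $\overline A$. Here $\partial_i=\partial/\partial y^i$. Unless indicated otherwise, $\operatorname{div}$ and the Jacobian $D$ also refer to the fiber variables.

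The metric is *Lorentz–Finsler* if $g$ has signature $(+,-,\dots,-)$. In that case each $\overline{A_p}$ lies in an open half-space [JSV, Rem. 2.19]. It is *Finsler* if $g>0$, and then $A=TM\setminus0$.

The Palatini action depends on $L$ and on an independent homogeneous nonlinear connection $N$. Every solution of its affine equation is, uniquely, a symmetric solution plus a term $\mathcal A_i\,y^k$, where the 0-homogeneous form $\mathcal A$ is arbitrary [JSV, Thm. 4.7].

Symmetric connections have the form $N=N^L+DZ$, where $N^L$ is the canonical connection of $L$ and $Z$ is a 2-homogeneous vector field on each fiber. For these, the affine equation is [JSV, proof of Prop. 4.8]
$$
\partial_i\operatorname{div}Z+\Big(C_a-\frac{n+2}{2}\frac{y_a}{L}\Big)\partial_iZ^a=\mathrm{Lan}_i. \tag{A}
$$
Here $y_a=g_{ab}y^b$, $C_a=\frac12\partial_a\log|\det g|$, and $\mathrm{Lan}_i$ is the mean Landsberg tensor. The latter is smooth on $\overline A$ and satisfies $\mathrm{Lan}_i\,y^i=0$. The metric equation, for the Ricci scalar of $N$, is
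$$
(n+2)\,\mathrm{Ric}-Lg^{ab}\partial_a\partial_b\mathrm{Ric}=0. \tag{M}
$$

A *solution* will mean a symmetric connection, smooth on $A$, that satisfies (A). It is *proper* if it extends smoothly to $\overline A$. It is *bounded* if, for each $p$, its components are bounded on $A_p\cap\{|y|=1\}$.

### Previous results

The following results are proved in [JSV].

* An analytic proper indefinite $L$ has at most one analytic proper solution (Theorem B). More generally, a proper indefinite $L$ has at most one proper solution with $N-N^L$ analytic on each *closed* cone $\overline{A_p}$ (Thm. 5.8).
* $N^L$ is the only proper solution if $L$ is Lorentz–Finsler with $C_i=0$ (Cor. 5.15), or if $L$ is Riemannian (Thm. 5.17).
* If $L$ is Lorentz–Finsler and $N$ is smooth on $\overline A$, then (M) implies $\mathrm{Ric}=0$ (Theorem C).

Theorem B is the uniqueness theorem recorded in the survey [S, Thm. 6.7]. Pfeifer and Villaseñor [PV] have weakened the regularity needed at the light cone in Theorem C, for four-dimensional spacetimes. I know of no later improvement of the uniqueness results. I also know of no existence theorem on the whole cone when $\mathrm{Lan}_i\neq0$.

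### New results

**Theorem 1 (uniqueness near the light cone).** *Let $L$ be any smooth Lorentz–Finsler metric, or a proper metric of any indefinite signature that is analytic on each $\overline{A_p}$. Then any two proper solutions agree near $\partial A_p$, for every $p$. Consequently:*

*(a) two proper solutions whose difference is analytic on each open cone $A_p$ are equal;*

*(b) if $L$ is pseudo-Riemannian of any indefinite signature, then $N^L$ is the only proper solution.*

Part (a) contains Theorem B. The remaining theorems assume no analyticity.

**Theorem 2 (generic uniqueness).** *Give the Lorentz–Finsler metrics with a fixed domain $A$ the compact-open $C^\infty$ topology on $\overline A$. This Baire space has a residual subset whose elements have at most one proper solution.*

Set
$$h=\sqrt L\;|\det g|^{-1/(n+2)}.$$
A change of coordinates multiplies $h$ by a positive function of $x$. We call $L$ **elliptic** if the fiber Hessian of $h^2$ is nondegenerate on $A$.

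**Theorem 3 (existence and uniqueness).** *An elliptic Finsler or Lorentz–Finsler metric has exactly one bounded solution. In the Lorentzian case this solution extends continuously to $\overline A$, and $Z=O(L)$, so lightlike $L$-geodesics are $N$-geodesics.*

The solution equals $N^L$ exactly when $\mathrm{Lan}_i=0$. "Bounded" cannot be replaced by "proper": §5.4 gives elliptic metrics with no proper solution.

Metrics with $C_i=0$ are elliptic. The Hessian of $h^2$ is always nondegenerate on $\partial A$, so on each fiber ellipticity is a $C^4$-open condition. It also holds far from the Riemannian case, for example for every Randers metric with $\|\beta\|^2\le15/16$ (§5.3).

**Theorem 4 (smooth uniqueness fails).** *Let $L_0=(y^0)^2+\sum_{a=1}^{n-1}\varepsilon_a(y^a)^2$ with $\varepsilon_a=\pm1$. There is a smooth proper $x$-independent metric $L$ on an open set $M\subset\mathbb R^n$ that has an infinite-dimensional family of proper solutions with $\mathrm{Ric}=0$. These satisfy both (A) and (M), and they all equal $N^L$ for $x^0\le0$.*

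*The metric can be chosen equal to $L_0$ outside an arbitrarily thin cone around the $y^0$-axis, and arbitrarily $C^3$-close to $L_0$ on $\{|y|=1\}$.*

Thus, around the Euclidean and Minkowski norms, uniqueness survives all $C^4$-small perturbations but not all $C^3$-small ones.

We also extend Theorem C to positive definite metrics, without assuming ellipticity.

**Proposition 5.** *For every Finsler metric and every homogeneous nonlinear connection, (M) implies $\mathrm{Ric}=0$.*

We do not decide whether analyticity of $L$ alone gives uniqueness among smooth proper solutions on the whole cone.

## 2. Reduction to a scalar equation

Fix $p$. Let $(A_0)$ denote equation (A) with right-hand side zero. Differences of solutions satisfy $(A_0)$. Since $Z=\frac12DZ(y)$, the field $Z$ of a proper solution is smooth up to the boundary.

### 2.1 A first-order system

Put $k=(n+2)/2$. Equation (A) reads
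$$
\partial_i\operatorname{div}Z-k\,\frac{h_a}{h}\,\partial_iZ^a=\mathrm{Lan}_i. \tag{1}
$$
Set $\sigma=dh(Z)/h$ and $f=\sigma/h$. Contracting (1) with $y^i$ gives the first equation below. Substituting it into (1), and using $h_a\partial_iZ^a=\partial_i(h\sigma)-h_{ia}Z^a$, gives the second:
$$
\operatorname{div}Z=(n+2)\sigma,\qquad h\,\partial_if+\frac{h_{ia}Z^a}{h}=\frac{\mathrm{Lan}_i}{k}. \tag{2}
$$
Conversely, (2) implies (1).

Work in an affine chart $y=y^0(1,z)$ with $y^0>0$. Let $\Omega=\{z:(1,z)\in A_p\}$ and $\psi(z)=h(1,z)$. Write
$$Z=(y^0)^2X(z)+y^0s(z)\,y,$$
where $X$ has no 0-th component. On $y^0=1$ we have $\sigma=s+X\psi/\psi$ and $\operatorname{div}Z=\operatorname{div}X+(n+1)s$. Define
$$
Y=\frac X\psi,\qquad \gamma=-\frac{\psi''}{\psi},\qquad d\mu=\psi^{-n}dz,\qquad \lambda=\frac{\mathrm{Lan}_a\,dz^a}{k\psi}.
$$
Since $h_{ia}y^a=0$, the system (2) is equivalent to
$$
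\operatorname{div}_\mu Y=f,\qquad \gamma(Y,\cdot)=df-\lambda. \tag{3}
$$
The field $Z$ is recovered from
$$
X=\psi Y,\qquad s=\psi f-Y\psi. \tag{4}
$$

These objects are global on $\Sigma=\{h=1\}$. Under $z\mapsto(1,z)/\psi$, the tensor $\gamma$ is $-h''|_{T\Sigma}$, the measure $\mu$ is the cone measure $|\iota_y\,dy|$, and $Z=Y+fy$ along $\Sigma$.

Along $\Sigma$, the Hessian of $h^2/2$ is $(-\gamma)\oplus1$ on $T\Sigma\oplus\mathbb Ry$. So $L$ is elliptic exactly when $\gamma$ is everywhere nondegenerate.

Wherever $\gamma$ is nondegenerate, put $\nabla=\gamma^{-1}d$, $\Delta=\operatorname{div}_\mu\nabla$ and $\lambda^\sharp=\gamma^{-1}\lambda$. There (3) becomes
$$
(\Delta-1)f=\operatorname{div}_\mu\lambda^\sharp,\qquad Y=\nabla f-\lambda^\sharp. \tag{5}
$$

### 2.2 The equation near the light cone

Let $L$ be indefinite. In the Lorentzian case we choose the chart so that it contains $\overline{A_p}$; then $\overline\Omega$ is compact. In other signatures this subsection is local. Below, $C^\infty$ means smooth up to $\partial\Omega$.

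The function $q=\psi^2$ is $L(1,z)$ times a positive $C^\infty$ function. At a null vector $y$, the form $dL=2g(y,\cdot)$ is nonzero and annihilates $y$. Hence $q$ is a defining function for $\partial\Omega$.

On $T_z\partial\Omega\cong y^\perp/\mathbb Ry$, the form $q''$ is a positive multiple of $g$. It is therefore nondegenerate, and it is negative definite in the Lorentzian case.

Near $\partial\Omega$, let $\xi$ be the vector field that is $q''$-orthogonal to $\ker dq$ and satisfies $\xi q=1$. Its flow gives collar coordinates $(q,\theta)$. From $\gamma=-q''/(2q)+dq^2/(4q^2)$ we obtain
$$
\gamma=E\,\frac{dq^2}{4q^2}+\frac{\kappa_q}{q},\qquad d\mu=q^{-n/2}J\,dq\,d\theta. \tag{6}
$$
Here $E\in1+qC^\infty$, $0<J\in C^\infty$, and $\kappa_q$ is a smooth family of nondegenerate metrics on $\partial\Omega$. In the Lorentzian case $\kappa_q>0$, so $\gamma>0$ on a collar.

Put $\mathcal D=2q\partial_q=\psi\partial_\psi$. By (6),
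$$
\Delta-1=I(\mathcal D)+qR,\qquad I(\nu)=\nu^2-(n-2)\nu-1, \tag{7}
$$
where $R$ is a $C^\infty$-linear combination of $\mathcal D^2$, $\mathcal D$ and the $\theta$-derivatives of orders one and two. In particular,
$$
(\Delta-1)(\psi^\nu v)\in\psi^\nu\big(I(\nu)v+qC^\infty\big)\qquad\text{for } v\in C^\infty. \tag{8}
$$
We shall use
$$I(-1)=n-2\ne0,\qquad I(1)=2-n\neq0,\qquad I(3/2)\le-1/4.$$
The only possible rational roots of $I$ are $\pm1$, so both roots are irrational.

If $L$ is analytic on $\overline{A_p}$, then the collar coordinates and the coefficients of $R$ are analytic.

## 3. Proof of Theorem 1

**Lemma 6.** *Let $L$ be as in Theorem 1. Suppose that $W$ is smooth up to $\partial A_p$ and solves $(A_0)$ near $\partial A_p$. Then $W=0$ near $\partial A_p$.*

*Proof.* We use the notation of §2 for $W$, with $\lambda=0$. By (4) and (5), it suffices to show that $f$ vanishes near the boundary.

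*Flatness.* By (2), $\sigma\in C^\infty$. Suppose that $\sigma=q^j\sigma_j$ with $\sigma_j\in C^\infty$. Then $f=\psi^{2j-1}\sigma_j$, and (8) gives $I(2j-1)\sigma_j\in qC^\infty$. By induction, $\sigma$ and $f$ vanish to infinite order on $\partial\Omega$. This step reproves the divisibility lemma [JSV, Lem. 5.4].

*Analytic $L$.* We use the Holmgren-type theorem of Baouendi and Goulaouic [BG], in the following form. Suppose that
$$P=(q\partial_q)^2+a_1\,q\partial_q+a_0+q\sum_{|\alpha|\le2}b_\alpha\partial_\theta^\alpha$$
has analytic coefficients near $(0,\theta_0)$. Then any smooth solution of $Pu=0$ that vanishes to infinite order on $\{q=0\}$ is zero near $(0,\theta_0)$.

By (7), $\sigma=\psi f$ satisfies such an equation, and so does its smooth extension by zero to $q<0$. This settles the analytic case.

*Smooth Lorentzian $L$.* We prove a Carleman estimate, in the spirit of Mazzeo's unique continuation at infinity [Ma]. Let $t=-\log\psi$. Then $\gamma=E\,dt^2+q^{-1}\kappa_q$ and $\nabla t=E^{-1}\partial_t$, so
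$$\operatorname{Hess}t=\tfrac12\mathcal L_{\nabla t}\gamma=q^{-1}\kappa_q+O(q),$$
with the error measured by $\gamma$. For $\varphi=t+e^{-t}$ it follows that
$$\operatorname{Hess}\varphi=(1-\psi)q^{-1}\kappa_q+\psi\,dt^2+O(q).$$
By (7), $\Delta\varphi\in(n-2)+qC^\infty+\psi C^\infty$. Hence on a small collar $\{q<q_0\}$, with $q_0<1$,
$$
\operatorname{Hess}\varphi\ge\tfrac12\psi\,\gamma,\qquad|\nabla\varphi|^2\ge\tfrac34,\qquad|\Delta^2\varphi|\le C\psi. \tag{9}
$$

Write $e^{\tau\varphi}(\Delta-1)e^{-\tau\varphi}=S+T$, where
$$S=\Delta+\tau^2|\nabla\varphi|^2-1,\qquad T=-\tau\big(2\langle\nabla\varphi,\nabla\,\cdot\,\rangle+\Delta\varphi\big).$$
Let $v$ be supported in the collar and vanish to infinite order on $\partial\Omega$. Integration by parts has no boundary terms and gives
$$
2\int Sv\,Tv\,d\mu=\int\Big(4\tau\operatorname{Hess}\varphi(\nabla v,\nabla v)+4\tau^3\operatorname{Hess}\varphi(\nabla\varphi,\nabla\varphi)\,v^2-\tau(\Delta^2\varphi)v^2\Big)d\mu.
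$$
By (9), for all large $\tau$,
$$\int|(S+T)v|^2\,d\mu\ge\tau^3\int\psi\,v^2\,d\mu.$$

Take $v=e^{\tau\varphi}\chi f$, where $\chi$ is supported in the collar and equals 1 on $\{q\le q_1\}$. The function $(\Delta-1)(\chi f)$ is supported in $\{q_1\le q\le q_0\}$, and $\varphi$ is decreasing in $q$. Cancelling $e^{2\tau\varphi(q_1)}$ gives
$$\tau^3\int_{q<q_1}\psi f^2\,d\mu\le C,$$
with $C$ independent of $\tau$. Therefore $f=0$ for $q<q_1$. ∎

The main assertion of Theorem 1 follows. Part (a) follows from it because $A_p$ is connected.

For (b), note that $\mathrm{Lan}_i=0$. Choose linear coordinates $y=(u,v)$ with $L=|u|^2-|v|^2$. Then (2) gives
$$Z^i=2\sigma y^i-Lg^{ia}\partial_a\sigma,\qquad Lg^{ab}\partial_a\partial_b\sigma=(n-2)\sigma.$$
Suppose that $\sigma\not\equiv0$. By Lemma 6, $|v|/|u|$ attains a maximum $r\in(0,1)$ on $\operatorname{supp}\sigma$. The hypersurface $|v|=r|u|$ is noncharacteristic, since its conormal has squared length $r^2-1$. As $\sigma$ vanishes on one side of it, Holmgren's theorem gives a contradiction. So $\sigma=0$ and $Z=0$. ∎

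## 4. Proof of Theorem 2

Away from the light cone, $\gamma$ may degenerate or change signature. The argument therefore uses no elliptic theory for (3).

Fix a Lorentzian fiber. We identify homogeneous objects with their restrictions to $\Omega$, and "compact support" refers to $\Omega$. For 2-homogeneous $C^2$ fields define the symmetric bilinear expression
$$Q(V,W)=V(\operatorname{div}W)+W(\operatorname{div}V)-\operatorname{tr}(DV\,DW).$$
It does not depend on $L$. Put $\rho=h^{-(n+2)}$.

**Lemma 7.** *If $W$ solves $(A_0)$ and $V$ has compact support, then $\int_\Omega\rho\,Q(V,W)\,dz=0$.*

*Proof.* By (1) and (2), $\operatorname{div}(\rho W)=0$ and $\rho_a\partial_iW^a=-2\rho\,\partial_i\operatorname{div}W$. Hence
$$\rho\,Q(V,W)=\operatorname{div}B,\qquad B=\rho\big((\operatorname{div}V)W-DW(V)\big).$$
The field $B$ is $(1-n)$-homogeneous. On $y^0=1$ its divergence therefore equals $\sum_{a\ge1}\partial_{z^a}(B^a-z^aB^0)$, which integrates to zero. ∎

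**Lemma 8.** *If a compactly supported $C^2$ solution $W$ of $(A_0)$ satisfies $Q(W,W)=0$, then $W=0$.*

*Proof.* Use the notation of §2 for $W$. Put $d_X=\operatorname{div}X$ and $\omega=d\log\psi$. Direct expansion gives
$$Q(W,W)=2Xd_X-\operatorname{tr}\big((DX)^2\big)+2(n-1)Xs+(n-1)s^2,$$
$$\partial_a\partial_b(X^aX^b)=\operatorname{tr}\big((DX)^2\big)+2Xd_X+d_X^2.$$
The system (3) gives
$$s=\sigma-\omega(X),\qquad d_X=\sigma+(n+1)\omega(X),\qquad d\sigma=\sigma\omega+\gamma(X,\cdot).$$
On the support of $W$, the quantities $s$, $d_X$ and $d\sigma$ are thus $O(|X|+|\sigma|)$, in Euclidean norms. Also $X(\omega(X))=\operatorname{div}(\omega(X)X)-d_X\,\omega(X)$. So $Q(W,W)=0$ implies
$$
\partial_a\partial_b(X^aX^b)-(2n+6)\operatorname{div}\big(\omega(X)X\big)=O(|X|^2+\sigma^2). \tag{10}
$$

Choose $z_0\notin\overline\Omega$, and put $\zeta=z-z_0$ and $\chi=e^{\tau|\zeta|^2/2}$. Integrating (10) against $\chi$ gives
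$$\int\chi\Big(\tau|X|^2+\tau^2(\zeta\cdot X)^2+(2n+6)\tau(\zeta\cdot X)\,\omega(X)\Big)\le C\int\chi\,(|X|^2+\sigma^2).$$
Completing the square, we get
$$\tau\int\chi|X|^2\le C\int\chi\,(|X|^2+\sigma^2).$$
Next, $\int\operatorname{div}(\chi\sigma^2\zeta)=0$. The bound on $d\sigma$ and the positive lower bound on $|\zeta|$ then give
$$\tau\int\chi\,\sigma^2\le C\int\chi\,(|X|^2+\sigma^2).$$
The constants do not depend on $\tau$. Adding the two estimates and taking $\tau$ large yields $X=0$ and $\sigma=0$. ∎

Let $\Phi(z)=\sqrt{L(1,z)}$. Computing in the basis $(1,z),e_1,\dots,e_{n-1}$ gives $\det g=\Phi^{n+1}\det\Phi''$. Thus, in any signature,
$$
\rho=|\det\Phi''|/\Phi\qquad\text{on }y^0=1. \tag{11}
$$
In Lorentzian signature $\Phi''<0$.

Let $\mathscr N$ be the space of proper Lorentz–Finsler norms on the single cone $A_p$. It is open in the Fréchet space of smooth functions on $\overline\Omega$ that vanish on $\partial\Omega$.

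**Lemma 9.** *The set of $L\in\mathscr N$ for which $(A_0)$ has a nonzero solution smooth on $\overline{A_p}$ is meager.*

*Proof.* Exhaust $\Omega$ by compact sets $\Omega_j$. Let $\mathcal K_j$ be the $C^2$-closure of the set of smooth fields $W$ supported in $\Omega_j$ with $\|W\|_{C^0}=1$ and $\|W\|_{C^3}\le j$. This set is compact.

Let $K_j(L)\subset\mathcal K_j$ be the subset of solutions of $(A_0)$. The graph of $K_j$ is closed, so $\mathscr F_j=\{L:K_j(L)\neq\emptyset\}$ is closed. By Lemma 6, the set in the statement lies in $\bigcup_j\mathscr F_j$. It suffices to show that each $\mathscr F_j$ has empty interior.

Suppose that $\mathscr F_j$ contains a nonempty open set $\mathscr U$. We use the argument of Fort's theorem on set-valued maps [F]. For $V\in\mathcal K_j$, the function
$$\delta_V(L)=\operatorname{dist}_{C^2}(V,K_j(L))$$
is lower semicontinuous on $\mathscr U$, hence continuous at a residual set of points. Choose $L\in\mathscr U$ at which $\delta_V$ is continuous for all $V$ in a countable dense set. Since $|\delta_V-\delta_{V'}|\le\|V-V'\|_{C^2}$, every $\delta_V$ is continuous at $L$. Fix $W\in K_j(L)$.

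Given $\eta\in C_c^\infty(\Omega)$, define $L_\epsilon$ by $\Phi_\epsilon=\Phi+\epsilon\eta$. Continuity of $\delta_W$ provides $W_\epsilon\in K_j(L_\epsilon)$ with $W_\epsilon\to W$ in $C^2$. Lemma 7, applied to both metrics, gives
$$\int(\rho_\epsilon-\rho)\,Q(W_\epsilon,W)\,dz=0.$$
Divide by $\epsilon$ and let $\epsilon\to0$. By (11),
$$\int\big(c^{ab}\eta_{ab}+\rho\eta\big)\,u\,dz=0,\qquad u=Q(W,W)/\Phi,$$
where $c^{ab}$ is the cofactor matrix of $-\Phi''$.

This matrix is positive definite and divergence-free. Since $\eta$ is arbitrary, the compactly supported function $u$ solves $c^{ab}u_{ab}+\rho u=0$ weakly. It is smooth by elliptic regularity.

If $u/\Phi$ had a positive maximum $m$, then at a maximum point
$$0=c^{ab}u_{ab}+\rho u\le m\,(c^{ab}\Phi_{ab}+\rho\Phi)=m(2-n)\det(-\Phi'')<0.$$
The same argument applies to $-u$. So $Q(W,W)=0$, and Lemma 8 gives $W=0$. This contradicts $\|W\|_{C^0}=1$. ∎

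We now pass from one fiber to $M$. The Lorentz–Finsler metrics on $A$ form a $G_\delta$ subset of the Fréchet space of smooth 2-homogeneous functions on $\overline A$ that vanish on $\partial A$. They therefore form a Baire space.

The restriction map $L\mapsto L_p$ is continuous and open. Indeed, a norm near $L_p$ has the form $(1+\eta)L_p$ with $\eta$ smooth and small. Such an $\eta$ extends by means of a local trivialization of $\overline A$ and a fixed cutoff in $x$.

Preimages of residual sets under a continuous open map are residual. Apply Lemma 9 at a countable dense set of points $p$ and intersect the preimages. For $L$ in the intersection, two proper solutions agree on a dense set of fibers, and hence everywhere. ∎

## 5. Proof of Theorem 3 and Proposition 5

In §§5.1–5.2, $L$ is elliptic and Lorentzian. Then $\gamma>0$ on all of $\Omega$, by (6) and connectedness.

### 5.1 Uniqueness among bounded solutions

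Let $W$ solve $(A_0)$ with $DW$ bounded on $\Omega$. Then $s=W^0(1,\cdot)$ is Lipschitz on $\overline\Omega$. Call its boundary value $s_0(\theta)$. By (2), $\sigma$ is bounded.

By (4), (5) and (6), on the collar
$$\sigma-s=Y\psi=E^{-1}\psi\,\mathcal Df=E^{-1}(\mathcal D\sigma-\sigma).$$
Thus $2q\,\partial_q\sigma=2\sigma-s_0+O(q)$. Integrating the resulting bound on $\partial_q\big((\sigma-s_0/2)/q\big)$ gives, uniformly in $\theta$,
$$
\sigma=s_0/2+O(q|\log q|). \tag{12}
$$

As $\epsilon\to0$, the functions $f_\epsilon(q,\theta)=\epsilon^{1/2}f(\epsilon q,\theta)$ therefore converge to $q^{-1/2}s_0/2$, locally uniformly in $q>0$. By (7) they satisfy
$$I(\mathcal D)f_\epsilon+\epsilon qR_\epsilon f_\epsilon=0,$$
where the coefficients of $R_\epsilon$ converge smoothly. Passing to the limit in distributions gives $I(-1)s_0=0$. So $s_0=0$.

Now (12) shows that $f=\sigma/\psi$ tends to zero at $\partial\Omega$. Since $\Delta f=f$, the maximum principle gives $f=0$. Hence $W=0$.

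### 5.2 Existence

We use barriers and weighted Hölder spaces, as in Graham–Lee [GL]. Cover the collar by the rescaled charts $(\psi/\psi_0,(\theta-\theta_0)/\psi_0)$, and the rest of $\Omega$ by finitely many ordinary charts. In these charts $\Delta$ is uniformly elliptic, and its coefficients have uniformly bounded derivatives of every order. Fix $\alpha\in(0,1)$, and let $\mathcal C^{j,\alpha}$ denote the corresponding uniform Hölder spaces.

We claim that
$$
\Delta-1:\ \psi^{3/2}\mathcal C^{j+2,\alpha}\longrightarrow\psi^{3/2}\mathcal C^{j,\alpha} \tag{13}
$$
is an isomorphism. It is injective by the maximum principle.

For surjectivity, take $r$ in the target. Solve $(\Delta-1)u_\epsilon=r$ on $\{q>\epsilon\}$ with zero boundary values. Then $|u_\epsilon|\le\sup|r|$. By (8), $(\Delta-1)\psi^{3/2}\le-\frac18\psi^{3/2}$ on a fixed collar. Comparison on that collar gives $|u_\epsilon|\le C\psi^{3/2}$, with $C$ independent of $\epsilon$. Interior Schauder estimates in the charts above give a subsequential limit in $\psi^{3/2}\mathcal C^{j+2,\alpha}$. This proves the claim.

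Let $\mathcal V$ be the space of $C^\infty$ vector fields tangent to $\partial\Omega$. From (6),
$$\lambda^\sharp\in\psi\mathcal V,\qquad\nabla(\psi C^\infty)\subset\psi\mathcal V,\qquad\operatorname{div}_\mu(\psi\mathcal V)\subset\psi C^\infty.$$
Put $f_0=\operatorname{div}_\mu\lambda^\sharp/(2-n)\in\psi C^\infty$. By (8),
$$\operatorname{div}_\mu\lambda^\sharp-(\Delta-1)f_0\in\psi^3C^\infty.$$
By (13), equation (5) has a solution $f=f_0+f_1$ with $f_1\in\psi^{3/2}\mathcal C^{j,\alpha}$ for all $j$.

Use (4) to write $Z=Z_0+Z_1$, where $Z_0$ corresponds to the pair $(f_0,\nabla f_0-\lambda^\sharp)$ and $Z_1$ to $(f_1,\nabla f_1)$. The inclusions above show that the components of $Z_0$ lie in $qC^\infty$.

By (6), the components of $Z_1$ are $O(\psi^{5/2})$, and so are their derivatives along $\mathcal D$ and $\psi\partial_\theta$. Since $\partial_q=\mathcal D/(2\psi^2)$, we get $DZ_1=O(\psi^{1/2})$. Hence $Z=O(L)$, and $DZ$ extends continuously to the boundary.

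It remains to check the dependence on $p$. Locally in $M$, identify the domains $\overline\Omega$ by a smooth family of diffeomorphisms that match their collars. Then (13) is a smooth family of isomorphisms between fixed Banach spaces, with smoothly varying data. So $f_1$ depends smoothly on $p$ in each of these spaces.

Thus $Z$ is smooth on $A$, and the boundary estimates are locally uniform in $p$. By §5.1, the local constructions agree on overlaps. This proves the Lorentzian case of Theorem 3.

### 5.3 The positive definite case

We use Hilbert's spectral form of the Brunn–Minkowski inequality; see [Mi, §1.2 and Thm. 4.8]. Let $K\subset\mathbb R^n$ be a smooth, positively curved convex body with $0$ in its interior. Its Hilbert–Brunn–Minkowski operator $-\Delta_K$ is elliptic and self-adjoint, with spectrum contained in $\{0\}\cup[n-1,\infty)$.

The operator has two descriptions, related by the Gauss map.

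1. Let $F$ be the support function of $K$. For a 0-homogeneous $u$,
$$\Delta_Ku=\operatorname{tr}\big((F'')^{-1}(Fu)''\big)-(n-1)u,$$
where the Hessians are regarded as forms on $\mathbb R^n/\mathbb Ry$.
2. Write $K=\{H\le1\}$ with $H$ 1-homogeneous. On $\partial K$, $\Delta_K$ is the centro-affine Laplacian $\operatorname{div}_\mu(b^{-1}d\,\cdot)$, where $b=H''|_{T\partial K}$ and $\mu$ is the cone measure.

*End of the proof of Theorem 3.* Let $L$ be an elliptic Finsler metric. The form $-\gamma$ is positive definite at a point of $\Sigma$ farthest from the origin, and hence everywhere. So $K=\{h\le1\}$ is a body of the above kind, and our operator $\Delta$ is $-\Delta_K$.

Since $0<1<n-1$, the operator $\Delta-1$ is invertible. Thus (5) has exactly one solution on each fiber. Inverses of a smooth family of invertible elliptic operators on a closed manifold vary smoothly, so the solution is smooth in $p$. ∎

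*Proof of Proposition 5.* Take $F=\sqrt L$ in the first description. Since $g=FF''+dF^2$,
$$\Delta_Ku=Fg^{ab}\partial_a\partial_b(Fu)-(n-1)u=Lg^{ab}\partial_a\partial_bu.$$
For $u=\mathrm{Ric}/L$ we have $g^{ab}\partial_a\partial_b(Lu)=2nu+\Delta_Ku$. So (M) says that $-\Delta_Ku=(n-2)u$. Since $0<n-2<n-1$, it follows that $u=0$. ∎

*Randers metrics.* Let $\sqrt L=\alpha+\beta$, $b=\|\beta\|_\alpha$ and $\epsilon=1/(n+2)$. Up to a function of $x$, $\det g=(1+\beta/\alpha)^{n+1}$. So $h$ is proportional to $\alpha\,\phi(\beta/\alpha)$, with $\phi(r)=(1+r)^\epsilon$.

The strong convexity criterion $\phi-r\phi'+(b^2-r^2)\phi''>0$ of [CS, Lem. 1.1.2] becomes
$$(1-\epsilon^2)r^2+(2-\epsilon)r+1-\epsilon(1-\epsilon)b^2>0.$$
For $b^2\le15/16$, the discriminant is less than $\epsilon(5\epsilon-1)/4\le0$. These metrics are therefore elliptic.

### 5.4 Elliptic metrics with no proper solution

Let $L_0$ be the Minkowski metric. Let $\eta\ge0$ be a nonzero smooth 0-homogeneous function with compact support on the unit hyperboloid. For $|x^0-x^1|$ small, the metric
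$$L=L_0\,e^{(x^0-x^1)\eta}$$
is Lorentz–Finsler and elliptic.

At $x=0$, $\Sigma$ is hyperbolic space, $\Delta$ is its Laplacian, and $C_i=0$. Up to sign, $\mathrm{Lan}_i$ is the derivative of $C_i$ along geodesics [Sh, (6.37)]. The variation of $\log|\det g|$ in the direction $L_0\eta$ is $\frac12(2n-\Delta)\eta$. Therefore, with $\ell=y^0-y^1>0$,
$$\lambda=c\,\ell\,d\big((2n-\Delta)\eta\big)\qquad\text{for a constant } c\neq0.$$

Suppose there is a proper solution. By Lemma 6, its function $f$ at $x=0$ has compact support.

On $\Sigma$ we have $|\nabla\ell|=\ell$ and $\Delta\ell^\nu=\nu(\nu+n-2)\ell^\nu$. Choose $\nu$ with $\nu(\nu+n-2)=1$; it is irrational. Testing (5) against $\ell^\nu$ gives
$$
0=c\int\eta\,(2n-\Delta)\operatorname{div}_\mu(\ell\,\nabla\ell^\nu)\,d\mu=c(1+\nu)(n-2\nu)\int\eta\,\ell^{\nu+1}\,d\mu\ne0.
$$
So no proper solution exists.

## 6. Proof of Theorem 4

### 6.1 A metric for which $h$ is linear on an open cone

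Let $\Phi_0(z)=\sqrt{L_0(1,z)}$. By the Cauchy–Kovalevskaya theorem, the problem
$$\det\Phi''=\varepsilon_1\cdots\varepsilon_{n-1}\,\Phi,\qquad\Phi=\Phi_0\ \text{ and }\ \partial_1\Phi=0\quad\text{on }\{z^1=0\},$$
has a unique analytic solution near $0$. The theorem applies because the coefficient of $\Phi_{11}$ at $0$ is $\varepsilon_2\cdots\varepsilon_{n-1}\ne0$.

The equation gives $\Phi_{11}(0)=\varepsilon_1$, so $\Phi$ and $\Phi_0$ have the same 2-jet at $0$. Uniqueness gives $\Phi(-z)=\Phi(z)$. Hence $\Phi-\Phi_0=O(|z|^4)$.

Take a cutoff $\chi$ that equals 1 on $\{|z|\le1\}$ and is supported in $\{|z|<2\}$. Put
$$\Phi_\delta=\Phi_0+\chi(z/\delta)(\Phi-\Phi_0).$$
Then $\|\Phi_\delta-\Phi_0\|_{C^3}=O(\delta)$.

Let $A_p$ be the component of $\{L_0>0\}$ containing $e_0$. Define $L=(y^0\Phi_\delta)^2$ on the cone $\{y^0>0,\ |z|<2\delta\}$, and $L=L_0$ elsewhere. For small $\delta$, this is a proper metric with the signature of $L_0$. It does not depend on $x$, so $N^L=0$ and $\mathrm{Lan}_i=0$.

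By (11), $h=y^0$ on the cone $\{y^0>0,\ |z|<\delta\}$. Consequently
$$
Z=(y^0)^2X(x,z) \tag{14}
$$
solves (1) whenever $\operatorname{div}_zX=0$ and $X(x,\cdot)$ has compact support in $\{|z|<\delta\}$. Indeed, $\operatorname{div}Z=0$, and $h_a\partial_iZ^a=\partial_iZ^0=0$ on the support.

This already disproves uniqueness for (A). It remains to arrange $\mathrm{Ric}=0$. By [JSV, Lem. 4.4],
$$\mathrm{Ric}=2\,\partial_{x^a}Z^a-y^a\partial_{x^a}\operatorname{div}Z+2Z(\operatorname{div}Z)-\operatorname{tr}\big((DZ)^2\big).$$
Write $\mathbf x=(x^1,x^2)$ and $\mathbf z=(z^1,z^2)$. Suppose that only $X^1$ and $X^2$ are nonzero, and that $\operatorname{div}_{\mathbf z}X=0$. Then
$$
\mathrm{Ric}=2(y^0)^2\big(\operatorname{div}_{\mathbf x}X+\det D_{\mathbf z}X\big). \tag{15}
$$

### 6.2 Ricci-flat solutions

In terms of a stream function for $X$, the vanishing of (15) is Plebański's second heavenly equation [P]. The following proof adapts the nonlinear Riemann–Hilbert and holomorphic disk constructions for that equation [MS, LM].

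**Lemma 10.** *There is a smooth family $X_\epsilon(\mathbf x,\mathbf z)\in\mathbb R^2$, defined for $|\epsilon|<\epsilon_0$, $|\mathbf x|<\delta/4$ and $\mathbf z\in\mathbb R^2$, such that*
$$\operatorname{div}_{\mathbf z}X_\epsilon=0,\qquad\operatorname{div}_{\mathbf x}X_\epsilon+\det D_{\mathbf z}X_\epsilon=0.$$
*Moreover, $X_0=0$, $X_\epsilon=0$ for $|\mathbf z|\ge\delta/2$, and $\epsilon\mapsto X_\epsilon$ is injective.*

*Proof.* Choose a nonzero smooth divergence-free field $U$ on $\mathbb R^2$, supported in the open disc of radius $\delta/4$. Choose $\beta\in C_c^\infty(-1,1)$ with $\int\beta=1$.

The Hilbert transform
$$\mathcal Hw(r)=\mathrm{p.v.}\int\frac{w(r')}{r'-r}\,dr'$$
is bounded on $H^1(\mathbb R)$. For compactly supported $a,b$, symmetrizing its kernel gives
$$
\int(a\,\mathcal Hb+b\,\mathcal Ha)\,dr=0,\qquad\int r\,(a\,\mathcal Hb+b\,\mathcal Ha)\,dr=-\int a\int b. \tag{16}
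$$

For $w\in H^1(\mathbb R;\mathbb R^2)$, consider the equation
$$
w(r)=\epsilon\,\beta(r)\,U(P(r)),\qquad P(r)=\mathbf z+r\mathbf x+\mathcal Hw(r). \tag{17}
$$
Composition with $U$ is a smooth map of $H^1((-1,1);\mathbb R^2)$ to itself. This map and its derivative are bounded on bounded sets. Hence, for $|\mathbf x|<\delta/4$, $|\mathbf z|<\delta$ and small $\epsilon$, the right side of (17) is a contraction of the unit ball.

Its fixed point $w$ is supported in $[-1,1]$ and depends smoothly on $(\epsilon,\mathbf x,\mathbf z)$. If $|\mathbf z|\ge\delta/2$, the fixed point is $w=0$. So we may extend $w$ by zero to all $\mathbf z$. Set
$$X=\int w\,dr,\qquad V=\int r\,w\,dr.$$

Write $[u,v]=u^1v^2-u^2v^1$. Let $\partial,\partial'$ be any two coordinate derivatives in $(\mathbf x,\mathbf z)$. By (17), $\partial w=\epsilon\beta\,DU(P)\,\partial P$. Since $DU$ is trace-free,
$$
[\partial w,\partial'P]+[\partial P,\partial'w]=0. \tag{18}
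$$

For the pair $(\partial_{z^1},\partial_{z^2})$, this reads
$$\operatorname{div}_{\mathbf z}w+[w_{z^1},\mathcal Hw_{z^2}]+[\mathcal Hw_{z^1},w_{z^2}]=0.$$
Integrate against $1$ and against $r$, using (16). The results are
$$\operatorname{div}_{\mathbf z}X=0,\qquad\operatorname{div}_{\mathbf z}V=\det D_{\mathbf z}X.$$

Next integrate (18) for the pairs $(\partial_{x^1},\partial_{z^2})$ and $(\partial_{x^2},\partial_{z^1})$. The quadratic terms drop out by (16), leaving
$$X^1_{x^1}+V^2_{z^2}=0,\qquad X^2_{x^2}+V^1_{z^1}=0.$$
Thus $\operatorname{div}_{\mathbf x}X=-\operatorname{div}_{\mathbf z}V=-\det D_{\mathbf z}X$.

Finally, $\partial_\epsilon X=U\not\equiv0$ at $\epsilon=0$, $\mathbf x=0$. This gives injectivity after shrinking $\epsilon_0$. ∎

Let $M=\{x\in\mathbb R^n:|\mathbf x|<\delta/4\}$. Let $\chi_1(z^3,\dots,z^{n-1})$ be a cutoff with values in $[0,1]$, supported in the ball of radius $\delta/2$, with $\chi_1(0)=1$. For $n=3$, take $\chi_1=1$.

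For any smooth function $e:\mathbb R\to(-\epsilon_0,\epsilon_0)$ that vanishes on $(-\infty,0]$, put
$$X(x,z)=\big(X_{e(x^0)\chi_1}(\mathbf x,\mathbf z),\,0,\dots,0\big).$$
The parameter $e(x^0)\chi_1$ does not depend on $(\mathbf x,\mathbf z)$, so both equations of Lemma 10 still hold. The support in $z$ is compact in $\{|z|<\delta\}$.

Therefore (14) defines a proper solution, and $\mathrm{Ric}=0$ by (15). The solution equals $N^L$ for $x^0\le0$, and different functions $e$ give different solutions. ∎

By [JSV, Cor. 4.12], distinct symmetric solutions have different families of unparametrized geodesics. In Lorentzian signature, the metric and the past of the connection thus do not determine its future geodesics, even in vacuum.
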